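\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tcof}{tcof}

\newcommand{\Un}{\mathbf{1}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\rref}[1]{(\ref{#1})}

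\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\newtheorem{basic}{}[section]

\begin{document}

\title[Smooth projective varieties in eta-periodic homotopy theory]{Smooth projective varieties in eta-periodic motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over a field of characteristic not two, every compact object of the eta-periodic motivic stable homotopy category is a direct summand of a shift of a single smooth projective variety. This variety may be obtained by repeatedly blowing up a projective space. In characteristic zero we determine, up to suspension, the eta-periodic stable homotopy types of all smooth projective varieties: the only constraint bears on the class in the Grothendieck group.
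\end{abstract}

\maketitle

\section*{Introduction}
Grothendieck defined pure motives as direct summands of smooth projective varieties. Motives of other varieties are assembled from these by taking cones, and Bondarko's theory of weights \cite{Bon} shows that the cones cannot be avoided. The situation in the motivic stable homotopy category $\SH(k)$ of a field $k$ is similar. Once the exponential characteristic is inverted, the twists of smooth projective varieties generate the compact objects as a thick subcategory \cite{Rio,EK}. But objects as simple as $\Sigma^\infty_+\Gm$, or the cone of multiplication by $2$ on the sphere, are not summands of any suspension of such a variety, because their motives involve two weights.

This paper concerns the category $\SH(k)[\eta^{-1}]$, in which the Hopf map is inverted. The homotopy groups of its unit were computed by Bachmann--Hopkins \cite{BH}. Building on work of Ananyevskiy \cite{Ana}, Haution \cite{Hau} described projective spaces and several classifying spaces in this category; for instance $\Pp^{2n}$ becomes contractible. One is led to ask which $\eta$-periodic homotopy types arise from smooth projective varieties in general. This is a version of the question of Asok--Dubouloz--{\O}stv{\ae}r on the motivic homotopy types of smooth schemes \cite[Question~1]{ADO}.

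Our first result is that, up to direct summands, all of them do. Write $M(X)$ for the image of $\Sigma^\infty_+X$ in $\SH(k)[\eta^{-1}]$, and $\Mt(X)$ for the fibre of $M(X)\to M(\Spec k)$. By an \emph{even blow-up} we mean a finite succession of blow-ups along smooth centres of positive even codimension. We prove in \rref{th:summand}:

\begin{theorem*}
Let $k$ be a field of characteristic not two, and $E$ a compact object of $\SH(k)[\eta^{-1}]$. Then some shift of $E$ is a direct summand of $M(Y)$, where $Y$ is an even blow-up of a projective space.
\end{theorem*}

Thus the distinction between pure and mixed objects disappears when $\eta$ is inverted. The summands of shifts of smooth projective varieties form a triangulated category, and this is the whole category of compact objects. It follows that the Witt groups of any smooth variety are, up to a shift, summands of those of a smooth projective rational variety. It also follows that an identity between stable operations in $\eta$-periodic cohomology theories holds on all smooth varieties as soon as it holds on the smooth projective rational ones (see \S\ref{sect:consequences}).\\

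In characteristic zero we can dispense with direct summands, and obtain a classification. For $\eps\in\{0,1\}$, consider in the Grothendieck group of compact objects of $\SH(k)[\eta^{-1}]$ the subgroup $\Lambda_\eps$ generated by the classes $[M(X)]$, where $X$ is smooth, projective and connected, with $\dim X\equiv\eps \bmod 2$. We prove in \rref{th:classification}:

\begin{theorem*}
Let $k$ be a field of characteristic zero, and $E$ a compact object of $\SH(k)[\eta^{-1}]$. The following are equivalent:
\begin{enumerate}[(i)]
\item Some even shift of $E$ is isomorphic to $\Mt(Y)$, for a connected smooth projective variety $Y$ with $\dim Y\equiv\eps\bmod 2$.
\item The same holds with $Y$ an even blow-up of a projective space.
\item We have $1+[E]\in\Lambda_\eps$.
\end{enumerate}
\end{theorem*}

In particular every finite cell complex, whatever its attaching maps, is after suspension the reduced $\eta$-periodic homotopy type of a smooth projective rational variety. This does not contradict Poincar\'e duality, which relates $M(Y)$ to a Thom spectrum over $Y$, as for a nonorientable manifold.

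These results may be compared with the Nash--Tognoli theorem \cite{Tog}. By a theorem of Bachmann \cite{Bac}, taking real points identifies $\SH(\mathbb{R})[\eta^{-1},1/2]$ with the category of spectra with $2$ inverted. There, every compact object is a summand of a shift of a closed manifold, hence of a smooth projective real variety. This argument says nothing at the prime $2$, and is empty over a field such as $\mathbb{C}$ or $\mathbb{F}_3$.\\

The proofs start from a direct consequence of the computations of \cite{Hau}: \emph{after inverting $\eta$, blowing up a smooth subvariety of even codimension has the same effect as removing it}. At the level of Witt groups, this phenomenon underlies the work of Balmer--Calm\`es \cite{BC}. A blow-up formula for Milnor--Witt motives in even codimension is due to Fasel--Yang \cite[\S5]{FY}, and related parity phenomena govern the homology of wonderful models of subspace arrangements, as computed by Rains \cite{Rai} and Liu--Peng \cite{LP}.

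We use this observation in two ways. It provides projective models for suspensions of open varieties (\S\ref{sect:snc}). It also provides projective models for complements of arrangements (\S\ref{sect:arrangements}), which, combined with Alexander duality, allows us to replace a finite diagram of smooth projective varieties by a single one (\S\ref{sect:diagrams}). It remains to produce enough diagrams. In \S\ref{sect:char0} we show that in characteristic zero they account for morphisms as well as objects, and we conclude using Thomason's classification of dense subcategories. In \S\ref{sect:charp} we use instead the affine deformation spaces of \cite{ADO} and Gabber's alterations. We do not know whether the classification holds in positive characteristic, and we do not treat characteristic two.

\section{Notation and basic facts}

\begin{basic}
We fix a field $k$. A \emph{variety} is a quasi-projective $k$-scheme, possibly nonreduced, disconnected or empty. We use $\infty$-categories, so that limits and colimits of spaces and spectra are homotopy limits and colimits. The cofibre of a map $A\to B$ is sometimes written $B/A$.

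An \emph{$r$-cube} is a functor on the poset of subsets of $\{1,\dots,r\}$. In a stable $\infty$-category its \emph{total cofibre}, denoted by $\tcof$, is obtained by taking cofibres successively in the $r$ directions.
\end{basic}

\begin{basic}
\label{p:six}
For a noetherian scheme $S$ of finite dimension, we write $\Tc(S)=\SH(S)[\eta^{-1}]$, and view it as the full subcategory of $\eta$-periodic objects of $\SH(S)$. It is closed under colimits. We denote its unit by $\Un$ and its product by $\otimes$. We set $\Tc=\Tc(k)$, and let $\Tc^c$ be the subcategory of compact objects of $\Tc$.

The functors $f^*,f_*,f_\sharp,f_!$, and the Thom twists $\Sigma^V$ by vector bundles, commute with inverting $\eta$. The categories $\Tc(S)$ therefore inherit the following standard properties \cite{Ayo,CD}: localisation triangles, proper base change, projection formulas, continuity, preservation of compact objects by proper pushforward, and multiplicativity of $\Sigma^V$ in exact sequences. When $f$ is smooth with tangent bundle $\Theta$, we have $f_\sharp\simeq f_!\Sigma^\Theta$.
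\end{basic}

\begin{basic}
For a variety $p\colon X\to\Spec k$, we set $\Gamma(X)=p_*\Un$ and $\Gamma_c(X)=p_!\Un$. When $X$ is smooth, we set $M(X)=p_\sharp\Un$ and $\Th_X(V)=p_\sharp\Sigma^V\Un$, and let $\Mt(X)$ be the fibre of $M(X)\to\Un$. Then $\Gamma(X)=M(X)^\vee$, where $(-)^\vee$ is the internal Hom into $\Un$. The objects $M(X)$ generate $\Tc^c$ as a thick subcategory. The Hopf map yields isomorphisms
\[
\Mt(\Gm)\simeq\Un\quad\text{and}\quad\Mt(\Pp^1)\simeq\Un[1].
\]
If $Z\subset X$ is a smooth closed subvariety with normal bundle $N_ZX$, we have the purity isomorphism $M(X)/M(X\smallsetminus Z)\simeq\Th_Z(N_ZX)$, which is natural for transversal morphisms \cite{MV}. A morphism inverted by $M$ will be called an \emph{$\eta$-equivalence}.
\end{basic}

\begin{basic}
\label{p:Hau}
We will use the following results of \cite[(4.1.4), (4.1.5), (3.3.1)]{Hau}. They hold in $\Tc(S)$, for any noetherian scheme $S$ of finite dimension.
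\begin{enumerate}[(i)]
\item The projection $\Pp^{2n}_S\to S$ becomes an isomorphism.
\item Let $V,V_1,\dots,V_n$ be vector bundles of constant rank over $S$, and $d_1,\dots,d_n\in\Zz$. If $\rank V$ is even and $\sum_i d_i\rank V_i$ is odd, then
\[
\Th_{\Pp(V)}\Big(\bigoplus_i\Oc(d_i)\otimes V_i\Big)=0.
\]
\item If $L$ is a line bundle over $S$, then $\Sigma^{L^{\otimes2}}\Un\simeq\Un[1]$.
\end{enumerate}
\end{basic}

\begin{basic}
\label{p:duality}
Assume that the characteristic of $k$ is not two. Then the exponential characteristic of $k$ is invertible in $\Tc$: indeed in characteristic $p>0$ the endomorphism ring of $\Un$ is an algebra over the Witt ring of $\mathbb{F}_p$ \cite{Mor}, in which $4=0$. By \cite[Theorems~3.2.1 and~2.1.1]{EK}, every object of $\Tc^c$ is therefore dualisable, and pullback along a universal homeomorphism of $k$-schemes is an equivalence on $\Tc(-)$. In particular $(-)^\vee$ is an involution of $\Tc^c$.
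\end{basic}

\begin{basic}
\label{p:presheaves}
We view a variety $X$ as the presheaf of spectra $\Sigma^\infty_+\Hom(-,X)$ on the category of varieties. No topology or homotopy invariance is imposed here. For a class $\Cc$ of varieties, let $\langle\Cc\rangle$ be the smallest full subcategory of presheaves of spectra containing $\Cc$ and closed under shifts and finite colimits. Its objects are obtained from zero by finitely many \emph{cell attachments}, that is, by taking cofibres of maps with source $X[n]$, where $X\in\Cc$ and $n\in\Zz$. Any functor from the full subcategory $\Cc$ to $\Tc$ extends uniquely to an exact functor $\langle\Cc\rangle\to\Tc$.

For $\eps\in\{0,1\}$, let $\Vc_\eps$ be the class of smooth projective varieties all of whose components have dimension congruent to $\eps$ modulo $2$. We set
\[
\Pc_\eps=\langle\Vc_\eps\rangle\ \subset\ \Pc=\langle\text{smooth projective varieties}\rangle\ \subset\ \Sc=\langle\text{smooth varieties}\rangle.
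\]
The objectwise smash product $\otimes$ extends the product of varieties, and $M$ extends to an exact symmetric monoidal functor $\Sc\to\Tc$. An object killed by $M$ is called \emph{acyclic}. We let $T\in\Pc$ be the cofibre of $\infty\colon\Spec k\to\Pp^1$, and write $T^rF$ for $T^{\otimes r}\otimes F$. Thus $M(T^rF)\simeq M(F)[r]$.
\end{basic}

\begin{basic}
\label{p:Thomason}
A strictly full triangulated subcategory $\mathcal{D}'$ of an essentially small triangulated category $\mathcal{D}$ is \emph{dense} if every object of $\mathcal{D}$ is a summand of an object of $\mathcal{D}'$, or equivalently if $\mathcal{D}'$ generates $\mathcal{D}$ as a thick subcategory. Thomason \cite[\S2]{Tho} proved that $K_0(\mathcal{D}')\to K_0(\mathcal{D})$ is then injective, and that an object of $\mathcal{D}$ lies in $\mathcal{D}'$ if and only if its class lies in $K_0(\mathcal{D}')$.
\end{basic}

\section{Blow-ups and complements}

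\subsection{Normal crossing divisors}
\label{sect:snc}

\begin{lemma}
\label{lemm:blowup}
Let $X$ be a smooth variety, and $Z\subset X$ a smooth closed subvariety whose components have positive even codimension. Then $X\smallsetminus Z\to\Bl_ZX$ is an $\eta$-equivalence.
\end{lemma}
\begin{proof}
By purity the cofibre is $\Th_{\Pp(N_ZX)}(\Oc(-1))$. It vanishes by (\ref{p:Hau}.ii), applied over each component of $Z$.
\end{proof}

\begin{example}
\label{ex:F1}
Let $\mathrm{F}_1$ be the blow-up of $\Pp^2$ at a rational point $x$. Since $\Pp^2\smallsetminus\{x\}$ is a line bundle over $\Pp^1$, the ruling $\mathrm{F}_1\to\Pp^1$ is an $\eta$-equivalence.

Consequently, for any smooth projective variety $X$ and any $\eps$, there is an $\eta$-equivalence $X'\to X\times\Pp^1$ admitting a section, with $X'\in\Vc_\eps$: multiply each component of $X$ by $\Pp^1$ or by $\mathrm{F}_1$, according to its dimension. In particular $X$ is a retract of $X'$, and so $\Pc_\eps$ is dense in $\Pc$.
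\end{example}

\begin{para}
\label{p:Y_I}
Let $X$ be a smooth variety and $D_1,\dots,D_r$ smooth divisors meeting transversally. Let $W$ be the complement of their union. For $I\subset\{1,\dots,r\}$, let $Y_I$ be the fibre product over $X$ of the varieties
\[
\Bl_{D_i\times\{0\}}(X\times\Pp^1),\quad\text{for $i\in I$}.
\]
It is projective over $X$. The sections at $\infty$ make $I\mapsto Y_I$ an $r$-cube, and we have morphisms of cubes
\[
W\times(\Pp^1)^I\to Y_I\to X\times(\Pp^1)^I.
\]
\'Etale-locally on $X$ the $D_i$ are distinct coordinate hyperplanes, or are empty. It follows that $Y_I$ is smooth, and that for $i\in I$ it is the blow-up of $Y_{I\smallsetminus\{i\}}\times\Pp^1$ along the preimage of $D_i\times\{0\}$, which is smooth of codimension two. The construction commutes with restriction to a smooth closed subvariety of $X$ transversal to all intersections of the $D_i$.
\end{para}

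\begin{proposition}
\label{prop:snc}
The map $T^rW=\tcof_I(W\times(\Pp^1)^I)\to\tcof_IY_I$ in $\Sc$ is an $\eta$-equivalence.
\end{proposition}
\begin{proof}
Set $U_i=X\smallsetminus D_i$ and $V_i=(X\times\Pp^1)\smallsetminus(D_i\times\{0\})$, and let $V_I$ be the fibre product over $X$ of the $V_i$ for $i\in I$. Then $V_I$ is the complement in $Y_I$ of the exceptional divisors. Removing these one at a time, we deduce from \rref{lemm:blowup} that $V_I\to Y_I$ is an $\eta$-equivalence.

It remains to compare the cubes $W\times(\Pp^1)^I$ and $V_I$. They consist of smooth $X$-schemes, and are the products over $X$ of the $r$ arrows $U_i\to U_i\times\Pp^1$, resp.\ $X\to V_i$, given by the sections at $\infty$. Their total cofibres in $\Tc(X)$ are thus the tensor products of the objects $(U_i\times\Pp^1)/U_i$, resp.\ $V_i/X$. Now $V_i$ is covered by the open subschemes $U_i\times\Pp^1$ and $X\times(\Pp^1\smallsetminus\{0\})$, whose intersection is $U_i\times(\Pp^1\smallsetminus\{0\})$. By Mayer--Vietoris and homotopy invariance, the map $(U_i\times\Pp^1)/U_i\to V_i/X$ is an isomorphism.
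\end{proof}

\subsection{Arrangements}
\label{sect:arrangements}

\begin{definition}
An \emph{even arrangement} in a smooth variety $X$ is a finite set $\Ac$ of nonempty smooth closed subvarieties, whose components have positive even codimension, such that the scheme-theoretic intersection of any two members of $\Ac$ is empty or belongs to $\Ac$.
\end{definition}

The blow-ups in the next proof are those used to construct wonderful compactifications (see e.g.\ \cite{Li}).

\begin{proposition}
\label{prop:arrangement}
Let $\Ac$ be an even arrangement in a smooth variety $X$, and $U$ the complement of its union. Then there is an even blow-up $Y\to X$, which is an isomorphism over $U$, such that $U\to Y$ is an $\eta$-equivalence.
\end{proposition}
\begin{proof}
We proceed by induction on the cardinality of $\Ac$, which we may assume positive. Let $Z$ be a minimal member. Every other member contains $Z$ or is disjoint from it. Let $X'=\Bl_ZX$, with exceptional divisor $\Delta$. For $A\in\Ac$ denote by $A'$ its strict transform, which is smooth; in particular $Z'=\varnothing$. When $Z\subset A$, we have (see \cite[B.6.10]{Ful})
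\[
\Ic_A\cdot\Oc_{X'}=\Ic_{A'}\cdot\Oc(-\Delta)\quad\text{and}\quad N_{A'}X'\simeq(N_AX)|_{A'}\otimes\Oc(-\Delta).
\]
The first formula implies that $A'\cap B'=(A\cap B)'$ as schemes when $A,B\in\Ac$ both contain $Z$, and this is clear when one of them is disjoint from $Z$. So the $A'$ for $A\neq Z$ form an even arrangement in $X'$, with fewer members. Let $U'$ be the complement of its union. By induction, it suffices to prove that $U=U'\smallsetminus\Delta\to U'$ is an $\eta$-equivalence.

Call a closed subset $C\subset X'$ \emph{negligible} if $X'\smallsetminus C\to X'$ is an $\eta$-equivalence. The divisor $\Delta$ is negligible by \rref{lemm:blowup}. If $A\in\Ac$ contains $Z$, then $A'$ meets $\Delta$ transversally along $\Pp(N_ZA)$, whose normal bundle in $X'$ is thus
\[
\Oc(-1)\oplus\big(\Oc(1)\otimes(N_AX)|_Z\big).
\]
Both $N_ZA$ and $N_AX$ have even rank, so that $A'\cap\Delta$ is negligible by purity and (\ref{p:Hau}.ii). By Mayer--Vietoris, if $C_1$, $C_2$ and $C_1\cap C_2$ are negligible, then so is $C_1\cup C_2$. As the subsets $A'\cap\Delta$ are closed under intersection, it follows by induction on the number of terms that their union $C$ is negligible. By excision, we conclude that
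\[
M(U')/M(U)\simeq M(X'\smallsetminus C)/M(X'\smallsetminus\Delta)=0.\qedhere
\]
\end{proof}

\section{Diagrams of smooth projective varieties}
\label{sect:diagrams}

In this section the field $k$ is arbitrary.

\subsection{Cell complexes}

\begin{para}
Let $\Cc$ be a class of varieties. A \emph{$\Cc$-complex} is a presheaf of spaces obtained from the initial one by finitely many pushouts along maps $\partial\Delta^n\times X\to\Delta^n\times X$, with $X\in\Cc$. Using double mapping cylinders, we see that $\Cc$-complexes are closed under finite colimits, and hence under products with finite CW-complexes.

Let $K$ be a finite simplicial complex. A \emph{$K$-diagram} in $\Cc$ consists of a variety $X_\sigma\in\Cc$ for each (nonempty) simplex $\sigma$ of $K$, and morphisms $X_\tau\to X_\sigma$ for $\sigma\subset\tau$, compatible with composition.
\end{para}

\begin{lemma}
\label{lemm:K_diagram}
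Every $\Cc$-complex is the colimit of a $K$-diagram in $\Cc$, for some finite simplicial complex $K$.
\end{lemma}
\begin{proof}
We first show, by induction on the number of cells, that it is the colimit of a diagram $L\to\Cc$ indexed by a finite simplicial set. Let $F$ be such a colimit, and $X\in\Cc$. The space $F(X)$ is the homotopy type of the simplicial set $L\times_\Cc\Cc_{X/}$. An attaching map $\partial\Delta^n\to F(X)$ is thus represented by a map $B\to L\times_\Cc\Cc_{X/}$, where $B$ is a subdivision of $\partial\Delta^n$. This amounts to a map $B\to L$, together with an extension of the diagram to $L\sqcup_BB^{\triangleleft}$ taking the cone point to $X$. By \cite[Proposition~4.4.2.2]{HTT}, the colimit of the extended diagram is the pushout of $F\leftarrow B\times X\to X$, as required.

Next, there is a finite poset $A$ with a cofinal map $A\to L$ \cite[\S4.2.3]{HTT}. Let $K$ be the complex of chains in $A$. The map $\sigma\mapsto\min\sigma$, from the simplices of $K$ ordered by reverse inclusion to $A$, is cofinal, because for $a\in A$ the complex of chains in $A_{\geq a}$ is a cone.
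\end{proof}

\begin{lemma}
\label{lemm:unstable}
Let $P\in\Pc$ be such that $1+[P]\in K_0(\Pc_\eps)$. Then there are $m\in\Nn$ and a pointed $\Vc_\eps$-complex $F$ whose reduced suspension spectrum $\Sigma^\infty F$ is isomorphic to $P[2m]$.
\end{lemma}
\begin{proof}
The constant presheaf $S^1$ is a $\Vc_\eps$-complex. Indeed, since the mapping tori of $f\circ g$ and $g\circ f$ are equivalent, it is the mapping torus of a composite $\Pp^\eps\to\Spec k\to\Pp^\eps$. If $F$ is a $\Vc_\eps$-complex, then so is its double suspension, being the pushout of $F\leftarrow F\times S^1\to S^1$. So whenever the conclusion holds for some $m$, it holds for all larger $m$.

Write $\Un\in\Pc$ for the object $\Spec k$. By \rref{ex:F1} and \rref{p:Thomason}, the cofibre $P\oplus\Un$ of the zero map $\Un[-1]\to P$ lies in $\Pc_\eps$. Hence $P$ is obtained from $\Un[-1]$ by attaching finitely many cells $X[n]$ with $X\in\Vc_\eps$. The conclusion holds for $\Un[-1]$, with $F=S^1$. It persists under a cell attachment: a map $X[n]\to\Sigma^\infty F$ is an element of the $n$-th stable homotopy group of $F(X)$, so after an even number of suspensions it comes from a pointed map $\partial\Delta^{n+1}\to F(X)$, along which we attach $\Delta^{n+1}\times X$.
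\end{proof}

\subsection{Gluing}

We now use the contractibility of $\Pp^{2n}$ to turn the morphisms of a diagram into closed immersions.

\begin{proposition}
\label{prop:gluing}
Let $(X_\sigma)$ be a $K$-diagram of smooth projective varieties. Then there is a projective variety $Z$, which is the union of closed subvarieties $Z_\sigma\simeq X_\sigma\times\Pp^{2n_\sigma}$, such that:
\begin{enumerate}[(i)]
\item The scheme $Z_\sigma\cap Z_\tau$ is $Z_{\sigma\cup\tau}$ if $\sigma\cup\tau$ is a simplex of $K$, and is empty otherwise.
\item For $\sigma\subset\tau$, the inclusion $Z_\tau\subset Z_\sigma$ lies over $X_\tau\to X_\sigma$.
\item The maps $\Gamma(Z)\to\lim_\sigma\Gamma(Z_\sigma)\leftarrow\lim_\sigma\Gamma(X_\sigma)$ are isomorphisms.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a set of simplices \emph{saturated} if it contains every simplex containing one of its members. We add the simplices one at a time, by decreasing dimension. Assume that the $Z_\tau$ have been constructed for $\tau$ in a saturated set $I$, inside a reduced projective variety $Z(I)$ which is their union, and that (ii) holds. For $J\subset I$ saturated, let $Z(J)$ be the reduced union of the $Z_\tau$ for $\tau\in J$. We also assume that
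\begin{equation}
\tag{$*$}
Z(J)\cap Z(J')=Z(J\cap J')\quad\text{as schemes, for all saturated $J,J'\subset I$}.
\end{equation}
Then $Z(J\cup J')$ is the pushout of $Z(J)$ and $Z(J')$ along $Z(J\cap J')$. It follows by induction that $Z(J)$ is the colimit, in schemes, of the $Z_\tau$ for $\tau\in J$.

Let $\sigma$ be the next simplex, and $L=Z(\{\tau\mid\tau\supsetneq\sigma\})$. The morphisms $Z_\tau\to X_\tau\to X_\sigma$ glue to a morphism $g\colon L\to X_\sigma$. Choose ample line bundles $H$ on $Z(I)$ and $H'$ on $X_\sigma$. After replacing $H$ with a power, the line bundle $H|_L\otimes g^*H'^{-1}$ is very ample, hence is the restriction of $\Oc(1)$ under a closed immersion $L\to\Pp^{2n_\sigma}$, for some $n_\sigma$. Together with $g$, this gives a closed immersion of $L$ into $Z_\sigma=X_\sigma\times\Pp^{2n_\sigma}$, under which $H'\boxtimes\Oc(1)$ restricts to $H|_L$.

Let $Z(I\cup\{\sigma\})$ be the pushout of the closed immersions $Z(I)\leftarrow L\to Z_\sigma$ (see \cite{Fer}). It is a reduced proper $k$-scheme, with structure sheaf $\Oc_{Z(I)}\times_{\Oc_L}\Oc_{Z_\sigma}$. The line bundles $H$ and $H'\boxtimes\Oc(1)$ glue to a line bundle, which is ample since it is so on each of the two pieces. If $J\subset I\cup\{\sigma\}$ is saturated and contains $\sigma$, then $L\subset Z(J\smallsetminus\{\sigma\})$, and the ideal of $Z(J)$ is $\Ic\times0$, where $\Ic$ is the ideal of $Z(J\smallsetminus\{\sigma\})$ in $Z(I)$. Adding ideals, we deduce $(*)$ for $I\cup\{\sigma\}$ from $(*)$ for $I$. This completes the construction, and (i) is a special case of $(*)$.

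The second map in (iii) is an isomorphism by (\ref{p:Hau}.i). For the first, we show that $\Gamma(Z(J))\to\lim_{\tau\in J}\Gamma(Z_\tau)$ is an isomorphism for every saturated $J$. This is clear if $J$ is empty or has a least element. Otherwise $J$ is the union of two smaller saturated sets, and both sides take this union to a fibre product over the intersection (the left-hand side by localisation). We conclude by induction.
\end{proof}

\subsection{Replacing a diagram by a variety}

\begin{theorem}
\label{th:realisation}
Let $P\in\Pc$ be such that $1+[P]\in K_0(\Pc_\eps)$. Then there are integers $N\equiv\eps$ and $n\equiv\eps+1$ modulo $2$, and an even blow-up $Y$ of $\Pp^N$, such that
\[
\Mt(Y)\simeq M(P)^\vee[n].
\]
\end{theorem}
\begin{proof}
Let $F$ and $m$ be given by \rref{lemm:unstable}. Write $F$ as the colimit of a $K$-diagram $(X_\sigma)$ in $\Vc_\eps$ using \rref{lemm:K_diagram}, and let $Z=\bigcup_\sigma Z_\sigma$ be given by \rref{prop:gluing}. Since $F(\Spec k)$ is nonempty, some $X_\sigma$ has a rational point, hence $Z$ has a rational point $z$. By (\ref{prop:gluing}.iii), the unit $\Un\to\Gamma(Z)$ is dual to $M(\Sigma^\infty_+F)\to\Un$. Restriction to $z$ is a retraction of this unit, with fibre $\Gamma_c(Z\smallsetminus\{z\})$. Therefore
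\[
\Gamma_c(Z\smallsetminus\{z\})\simeq\Gamma(Z)/\Un\simeq M(\Sigma^\infty F)^\vee\simeq M(P)^\vee[-2m].
\]

Set $B=\Spec k$ if $\eps=1$, and $B=\Pp^1\times\Pp^1$ if $\eps=0$. Let $Z^+$ be obtained by gluing a rational point of $B$ to $z\in Z$. There is an ample line bundle on $Z^+$ whose restriction to $Z$ is a square, and whose restriction to $B$ is $\Oc(1,1)$ when $\eps=0$. Its $a$-th power, for a large odd integer $a$, defines a closed immersion $Z^+\subset\Pp^N$, where we may take $N>\dim Z^+$ and $N\equiv\eps\bmod2$.

The nonempty $Z_\sigma$, together with $B$ and $\{z\}$ when $\eps=0$, form an even arrangement in $\Pp^N$ with union $Z^+$. By \rref{prop:arrangement}, there is an even blow-up $Y$ of $\Pp^N$ such that $\Mt(Y)\simeq\Mt(\Pp^N\smallsetminus Z^+)$.

Let $V=\Pp^N\smallsetminus B$. We claim that $\Mt(V)=0$. If $\eps=1$, then $V$ is a line bundle over $\Pp^{N-1}$, and we apply (\ref{p:Hau}.i). If $\eps=0$, then $\Mt(\Pp^N)=0$, so we must show that $\Th_B(N_B\Pp^N)=0$. The tangent bundle of $B$ is a sum of squares of line bundles. By (\ref{p:Hau}.iii) and the Euler sequence, the object $\Th_B(N_B\Pp^N)$ is thus a shift of $\Th_B(\Oc(a,a)^{\oplus N+1})$. As $a(N+1)$ is odd, the latter vanishes by (\ref{p:Hau}.ii), applied to a projection $B\to\Pp^1$. This proves the claim.

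Let $p\colon V\to\Spec k$ be the structural morphism, $\Theta$ its tangent bundle, and $i\colon Z\smallsetminus\{z\}\to V$ the closed immersion. As $i^*\Oc(1)$ is a square, the Euler sequence and (\ref{p:Hau}.iii) yield $\Sigma^{i^*\Theta}\Un\simeq\Un[N]$ in $\Tc(Z\smallsetminus\{z\})$. By the claim, localisation and the projection formula, we obtain
\[
\Mt(Y)[1]\simeq M(V)/M(\Pp^N\smallsetminus Z^+)\simeq p_\sharp i_*\Un\simeq p_!i_*\Sigma^{i^*\Theta}\Un\simeq\Gamma_c(Z\smallsetminus\{z\})[N].
\]
The statement follows, with $n=N-1-2m$.
\end{proof}

\begin{corollary}
\label{cor:summand_P}
For every $P\in\Pc$, some shift of $M(P)^\vee$ is a direct summand of $M(Y)$, where $Y$ is an even blow-up of a projective space.
\end{corollary}
\begin{proof}
Apply \rref{th:realisation} with $\eps=0$ to $P\oplus P[1]$, whose class vanishes. The variety $Y$ has a rational point, so that $\Mt(Y)$ is a summand of $M(Y)$.
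\end{proof}

\section{Classification in characteristic zero}
\label{sect:char0}

In this section we assume that $k$ has characteristic zero.

\subsection{Projective models}

\begin{proposition}
\label{prop:factor}
Let $F\in\Sc$ and $P\in\Pc$, and let $\varphi\colon F\to P$ be a morphism. Then for some $r\in\Nn$ the morphism $T^r\varphi$ factors as
\[
T^rF\to Q\to T^rP,
\]
where $Q\in\Pc$ and the first map is an $\eta$-equivalence.
\end{proposition}
\begin{proof}
We first treat the case $F=T^sU$, where $U$ is a smooth variety and $s\in\Nn$. Let $W=U\times(\Pp^1)^s$. For $J\subset\{1,\dots,s\}$, let $W_J=U\times(\Pp^1)^J$, embedded in $W$ by setting the other coordinates equal to $\infty$. Then $F=\tcof_JW_J$.

Say that a smooth projective variety $X$ containing $W$ as a dense open subvariety is a \emph{good compactification} if $X\smallsetminus W$ is a divisor which, together with the closures of the $s$ divisors at $\infty$ of $W$, has strict normal crossings. By resolution of singularities, in the form which does not modify the normal crossing locus \cite[Theorem~10.45]{Kol}, every projective compactification of $W$ is dominated by a good one. So good compactifications form a cofiltered poset. For such an $X$, the closure $X_J$ of $W_J$ is smooth, and is transversal to all intersections of components of $X\smallsetminus W$.

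For any projective variety $Y$, the map $\colim_X\Hom(X_J,Y)\to\Hom(W_J,Y)$ is bijective. It is injective because $W_J$ is dense in $X_J$. To prove surjectivity, note that a morphism $W_J\to Y$ extends to the blow-up of $X_J$ along a closed subscheme $C$ disjoint from $W_J$. It then suffices to replace $X$ with a good compactification dominating $\Bl_CX$.

It follows that $\colim_XP(X_J)\to P(W_J)$ is an equivalence of spectra when $P$ is a smooth projective variety, hence for all $P\in\Pc$. Since filtered colimits commute with finite limits, the morphism $\varphi$ factors through $\tcof_JX_J$, for some good compactification $X$.

Let $D_1,\dots,D_r$ be the components of $X\smallsetminus W$. Applying \rref{p:Y_I} to the divisors $D_i\cap X_J$ in $X_J$, we obtain smooth projective varieties $Y_{I,J}$, and morphisms of $(r+s)$-cubes
\[
W_J\times(\Pp^1)^I\to Y_{I,J}\to X_J\times(\Pp^1)^I.
\]
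Set $Q=\tcof_{I,J}Y_{I,J}$. Then $T^r\varphi$ factors as $T^rF\to Q\to T^r\tcof_JX_J\to T^rP$. The first map is an $\eta$-equivalence by \rref{prop:snc}, applied for each $J$.

Now consider the class of those $F\in\Sc$ such that, for every $s$, the statement holds for all morphisms from $T^sF$ to objects of $\Pc$. It contains the smooth varieties, and is closed under shifts. To see that it is closed under extensions, and thereby conclude, it suffices to prove the statement for $\varphi\colon F\to P$, given a cofibre sequence $F'\to F\to F''$ with $F',F''$ in the class.

Choose a factorisation $T^rF'\to Q'\to T^rP$ for the restriction of $\varphi$ to $F'$, and set $P''=(T^rP)/Q'\in\Pc$. We have an induced map $T^rF''\to P''$, for which we choose a factorisation $T^{r+t}F''\to Q''\to T^tP''$. Let $Q\in\Pc$ be the fibre product of $Q''$ and $T^{r+t}P$ over $T^tP''$. Then $T^{r+t}\varphi$ factors through $Q$, and we have a morphism of cofibre sequences
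\[
(T^{r+t}F'\to T^{r+t}F\to T^{r+t}F'')\longrightarrow(T^tQ'\to Q\to Q'').
\]
Its outer components are $\eta$-equivalences, hence so is the middle one.
\end{proof}

\begin{para}
\label{p:J}
Let $\mathfrak{J}\subset K_0(\Pc)$ be the subgroup generated by the classes of acyclic objects of $\Pc$, and the classes $[X\times\Pp^1]$ for $X$ smooth and projective. For $P\in\Pc$ we have $[TP]\equiv-[P]\bmod\mathfrak{J}$, as is seen on generators. By \rref{ex:F1}, every element of $\mathfrak{J}$ is the sum of an element of $K_0(\Pc_\eps)$ and the class of an acyclic object.
\end{para}

\begin{proposition}
\label{prop:cone}
Let $P_1,P_2\in\Pc$, and let $f\colon M(P_1)\to M(P_2)$ be any morphism in $\Tc$. Then the cofibre of $f$ is isomorphic to $M(P)$, for some $P\in\Pc$ such that
\[
[P]\equiv[P_2]-[P_1]\mod\mathfrak{J}.
\]
\end{proposition}
\begin{proof}
The objects of $\Sc$ have compact images in $\SH(k)$, and in the category $\SH^{S^1}(k)$ of motivic $S^1$-spectra. So for some $a\in\Nn$ the morphism $f\circ\eta^a$ comes from a morphism $T^aP_1[-a]\to P_2$ in $\SH(k)$. After multiplication by $T^r$ for some $r$, the latter comes from a morphism in $\SH^{S^1}(k)$.

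Now $\SH^{S^1}(k)$ is the quotient of the category of presheaves of spectra on smooth varieties by a localising subcategory generated by objects of $\Sc$, expressing Nisnevich excision and homotopy invariance. By \cite[Theorem~2.1]{Nee}, our morphism is thus represented by a diagram in $\Sc$
\[
T^{r+a}P_1[-a]\leftarrow F\to T^rP_2,
\]
whose left arrow is inverted in $\SH^{S^1}(k)$, hence in $\Tc$. We apply \rref{prop:factor} to the map from $F$ to the direct sum of the outer terms. This yields an integer $n\geq r$ and a diagram in $\Pc$
\[
T^{n+a}P_1[-a]\leftarrow Q\to T^nP_2,
\]
whose left arrow is an $\eta$-equivalence, and whose right arrow is taken by $M$ to an arrow isomorphic to $f[n]$. Set $P=((T^nP_2)/Q)[-n]$. Modulo $\mathfrak{J}$ we have $[Q]\equiv(-1)^n[P_1]$ and $[T^nP_2]\equiv(-1)^n[P_2]$, whence the formula for $[P]$.
\end{proof}

\subsection{Grothendieck groups}

\begin{proposition}
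\label{prop:K0}
Let $E\in\Tc^c$ and $x\in K_0(\Pc)$ be such that $[E]=M(x)$ in $K_0(\Tc^c)$. Then $E\simeq M(P)$, for some $P\in\Pc$ such that $[P]\equiv x\bmod\mathfrak{J}$.
\end{proposition}
\begin{proof}
Let $\Tc'\subset\Tc^c$ be the full subcategory of objects isomorphic to $M(P)$ for some $P\in\Pc$. It is triangulated by \rref{prop:cone}. It contains $M(U)$ for every smooth variety $U$, by \rref{prop:factor} applied to $U\to0$, and is therefore dense in $\Tc^c$. By \rref{p:Thomason}, we have $E\simeq M(P)$ for some $P\in\Pc$, and $[E]=M(x)$ in $K_0(\Tc')$.

Applying \rref{prop:cone} to an isomorphism, we see that the class modulo $\mathfrak{J}$ of an object $P'\in\Pc$ depends only on the isomorphism class of $M(P')$. By \rref{prop:cone} again, the assignment $M(P')\mapsto[P']$ defines a group morphism $K_0(\Tc')\to K_0(\Pc)/\mathfrak{J}$. It maps $[E]$ to $[P]$, and $M(x)$ to $x$.
\end{proof}

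\begin{para}
\label{p:Lambda}
The subgroup $\Lambda_\eps\subset K_0(\Tc^c)$ of the introduction is the image of $K_0(\Pc_\eps)$. It is stable under duality. Indeed, let $X\in\Vc_\eps$, with structural morphism $p$ and tangent bundle $\Theta$. Then $M(X)^\vee\simeq p_\sharp\Sigma^{-\Theta}\Un$. Using Mayer--Vietoris for a finite open cover trivialising $\Theta$, we obtain $[M(X)^\vee]=(-1)^\eps[M(X)]$.
\end{para}

\begin{theorem}
\label{th:classification}
Assume that $k$ has characteristic zero. For $E\in\Tc^c$ and $\eps\in\{0,1\}$, the following are equivalent:
\begin{enumerate}[(i)]
\item We have $E[2m]\simeq\Mt(Y)$, for some $m\in\Zz$ and some $Y\in\Vc_\eps$.
\item We have $E[2m]\simeq\Mt(Y)$, for some $m\in\Zz$ and some even blow-up $Y$ of $\Pp^N$, with $N\equiv\eps\bmod2$.
\item We have $1+[E]\in\Lambda_\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). If (i) holds, then $1+[E]=[M(Y)]$, whence (iii).

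Assume (iii). By \rref{p:Lambda} we have $1+[E^\vee]=M(y)$ for some $y\in K_0(\Pc_\eps)$. By \rref{prop:K0}, we have $E^\vee\simeq M(P)$ with $1+[P]\equiv y\bmod\mathfrak{J}$. In view of \rref{p:J}, after adding an acyclic object to $P$ we may assume that $1+[P]\in K_0(\Pc_\eps)$. Then \rref{th:realisation} provides an even blow-up $Y$ of $\Pp^N$ with $\Mt(Y)\simeq E[n]$, where $N\equiv\eps$ and $n\equiv\eps+1$ modulo $2$. This proves (ii) when $\eps=1$. When $\eps=0$, we have $1\in\Lambda_0$, so that $E[1]$ also satisfies (iii), and we apply the same argument to $E[1]$.
\end{proof}

\begin{example}
Condition (iii) holds with $\eps=0$ whenever $[E]$ is an integer multiple of $1$. This applies to the cofibre of any endomorphism of a compact object, and to $E\oplus E[1]$ for any compact $E$. It also applies to any object built from finitely many shifts of $\Un$. For instance, for each element $q$ of the Witt ring of $k$, there is a smooth projective rational variety $Y$ such that $\Mt(Y)$ is a shift of the cofibre of $q\colon\Un\to\Un$.
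\end{example}

\section{Direct summands in characteristic not two}
\label{sect:charp}

In this section we assume that the characteristic of $k$ is not two.

\subsection{Deformation spaces}

Affine deformation spaces were used in \cite{ADO} as models for $\Pp^1$-suspensions. We will use them as functorial models for cofibres.

\begin{para}
Let $U\subset V$ be a closed immersion of smooth affine varieties, with ideal $I$. Its deformation space $D(U,V)$ is the spectrum of the subring $\Oc(V)[t,It^{-1}]$ of $\Oc(V)[t,t^{-1}]$. It is smooth over $\Ab^1=\Spec k[t]$, restricts to $V\times\Gm$ over $\Gm$, and has fibre $N_UV$ over $0$. We have morphisms $U\times\Ab^1\to D(U,V)\to V\times\Ab^1$. All this is functorial for morphisms $V\to V'$ mapping $U$ into $U'$; no transversality is required.
\end{para}

\begin{lemma}
\label{lemm:deformation}
There is an isomorphism $M(D(U,V))\simeq M(V)\oplus(M(V)/M(U))$ of functors of the pair $(U,V)$.
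\end{lemma}
\begin{proof}
Write $D=D(U,V)$ and $C=M(V)/M(U)$. By purity for the fibres over $0$, the map $M(U\times\Ab^1)/M(U\times\Gm)\to M(D)/M(V\times\Gm)$ is a shift of the map $M(U)\to M(N_UV)$ induced by the zero-section, hence is an isomorphism. Taking cofibres in the other direction, we find that the natural map
\[
C\otimes M(\Gm)=M(V\times\Gm)/M(U\times\Gm)\to M(D)/M(U\times\Ab^1)
\]
is an isomorphism. So the fibre of $M(D)\to M(V\times\Ab^1)$ is naturally that of $C\otimes M(\Gm)\to C\otimes M(\Ab^1)$, namely $C\otimes\Mt(\Gm)\simeq C$. Finally, the inclusion $V\times\{1\}\subset D$ provides a natural section of $M(D)\to M(V\times\Ab^1)\simeq M(V)$.
\end{proof}

\begin{proposition}
\label{prop:affine}
Every $E\in\Tc^c$ is a direct summand of a shift of $\Gamma_c(W)$, for some smooth affine variety $W$.
\end{proposition}
\begin{proof}
Let $\Cc$ be the class of smooth affine varieties. Every motivic spectrum is a sequential colimit of $\Pp^1$-desuspensions of suspension spectra of pointed motivic spaces. Every motivic space is the image of a presheaf of spaces on $\Cc$, hence is a filtered colimit of images of $\Cc$-complexes. By compactness, the object $E$ is thus a summand of a shift of the cofibre of $M(\Sigma^\infty_+F)\to\Un$, for some $\Cc$-complex $F$.

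Write $F$ as the colimit of a $K$-diagram $(X_\sigma)$, using \rref{lemm:K_diagram}. Set $X_\varnothing=\Spec k$, and $X_\sigma=\varnothing$ when $\sigma$ is a nonempty set of vertices which is not a simplex. Indexing by the complement of $\sigma$, we obtain a cube $X_\bullet$ in $\Cc$ such that $\tcof M(X_\bullet)$ is the above cofibre.

We claim that for any $r$-cube $X_\bullet$ in $\Cc$, the object $\tcof M(X_\bullet)$ is a summand of $M(X)$ for some $X\in\Cc$. This is clear for $r=0$. For $r>0$, view the cube as a morphism of $(r-1)$-cubes $U_\bullet\to V_\bullet$. Choose closed immersions $U_J\to\Ab^{n_J}$, and replace $V_I$ with $V_I\times\prod_{J\supset I}\Ab^{n_J}$. Here the transition maps are the projections on the new factors, and $U_I$ maps to $\Ab^{n_J}$ through $U_J$. We may thus assume that each $U_I\to V_I$ is a closed immersion. By \rref{lemm:deformation}, the object $\tcof M(X_\bullet)$ is then a summand of $\tcof_IM(D(U_I,V_I))$, and the claim follows by induction on $r$.

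So $E$ is a summand of a shift of $M(X)$, with $X\in\Cc$. Let $W\to X$ be a vector bundle whose sum with the tangent bundle of $X$ is trivial, of rank $d$ say. Then the variety $W$ has trivial tangent bundle, and $M(X)\simeq M(W)\simeq\Gamma_c(W)[d]$.
\end{proof}

\subsection{Covers of odd degree}

In this subsection we assume that $k$ is perfect. We resolve singular projective varieties by diagrams of smooth ones, following the pattern of Gillet--Soul\'e \cite{GS} and Kelly \cite{Kel}.

\begin{para}
\label{p:Gabber}
A morphism of projective varieties $\pi\colon X\to Z$ is an \emph{odd cover} if, for each point $z\in Z$, the fibre over $z$ has a closed point of odd degree over $k(z)$. Odd covers are stable under base change. Gabber's theorem \cite[Expos\'e~X, Theorem~2.1]{ILO}, for the prime $2$, asserts that every integral projective variety admits an alteration of odd degree whose source is smooth and projective. By noetherian induction, every projective variety admits an odd cover with smooth source.
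\end{para}

\begin{lemma}
\label{lemm:retraction}
Let $\pi\colon X\to Z$ be a morphism of projective varieties, and $z$ a generic point of $Z$ whose fibre has a closed point of odd degree. Then the unit $\Un\to\pi_*\Un$ admits a retraction over an open neighbourhood of $z$.
\end{lemma}
\begin{proof}
We may assume $Z$ reduced. Since $\pi_*\Un$ is compact, by continuity and proper base change it suffices to find a retraction in $\Tc(k(z))$. For this it is enough that $\Un\to f_*f^*\Un$ admit a retraction, when $f$ is given by a field extension of odd degree. We may assume that the extension is simple, of odd degree $d$. By \cite[\S2.2]{EK}, there is then a trace map $f_*f^*\Un\to\Un$ whose composite with the unit is $1+\frac{d-1}{2}(1+\langle-1\rangle)$. This is the identity, because $1+\langle-1\rangle$ is killed by $\eta$.
\end{proof}

\begin{para}
For a projective variety $Z$ we set $M(Z)=\Gamma(Z)^\vee$. By \rref{p:duality}, this extends the functor $M$ already defined on smooth projective varieties. We extend it further to a colimit-preserving functor on presheaves of spectra on projective varieties.

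An object of $\Tc$ is called \emph{$n$-connective} if it is so for the homotopy $t$-structure of $\SH(k)$ \cite[\S5.2]{Mor}. Such objects are closed under colimits, extensions and summands. The object $M(X)$ is $0$-connective when $X$ is smooth. An object which is $n$-connective for all $n$ vanishes.
\end{para}

\begin{lemma}
\label{lemm:connective}
For every projective variety $Z$, the object $M(Z)$ is $0$-connective.
\end{lemma}
\begin{proof}
We proceed by induction on $\dim Z$. Let $\pi\colon X\to Z$ be the disjoint union of alterations of the irreducible components of $Z$, as in \rref{p:Gabber}. By \rref{lemm:retraction}, there is a dense open $V\subset Z$ such that $\Gamma_c(V)$ is a summand of $\Gamma_c(\pi^{-1}V)$. Set $Z_1=Z\smallsetminus V$ and $X_1=\pi^{-1}Z_1$; both have dimension smaller than $\dim Z$. Dualising, we find that $M(Z)/M(Z_1)$ is a summand of $M(X)/M(X_1)$. As $M(X)$, $M(X_1)$ and $M(Z_1)$ are $0$-connective, so is $M(Z)$.
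\end{proof}

\begin{lemma}
\label{lemm:descent}
Let $\pi\colon X\to Z$ be an odd cover, and $\check{C}(\pi)$ the colimit of its \v{C}ech nerve in presheaves. Then $M(\check{C}(\pi))\to M(Z)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $u\colon C\to\Un$ be the fibre of the unit of $A=\pi_*\Un\in\Tc(Z)$. We first show, by noetherian induction, that some tensor power of $u$ vanishes. By \rref{lemm:retraction}, we have $j^*u=0$ for some nonempty open $j\colon V\to Z$. By induction and proper base change, some power $u^{\otimes n}$ vanishes on the closed complement, and hence factors through $j_!\Un\to\Un$. Since $u\otimes j_!\Un=j_!j^*u=0$, it follows that $u^{\otimes n+1}=0$.

The fibre of the map from $\Un$ to the $m$-th partial totalisation of the cosimplicial object $A^{\otimes\bullet+1}$ is $C^{\otimes m+1}$, and the transition maps are induced by $u$ \cite[Proposition~2.14]{MNN}. So any $n+1$ consecutive transition maps compose to zero. By proper base change and the projection formula, the direct image of $A^{\otimes\bullet+1}$ in $\Tc$ is obtained by applying $\Gamma$ to the \v{C}ech nerve. Dualising, we see that the cofibres of the maps from the skeleta of $M(\check{C}(\pi))$ to $M(Z)$ form a sequence whose colimit is zero.
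\end{proof}

\begin{proposition}
\label{prop:flat}
Let $G$ be a presheaf of spectra on projective varieties, and $G^\flat$ the left Kan extension of its restriction to smooth projective varieties. Then $M(G^\flat)\to M(G)$ is an isomorphism. In particular $M(G)$ is a filtered colimit of objects $M(P)$ with $P\in\Pc$.
\end{proposition}
\begin{proof}
Set $R(G)=M(G)/M(G^\flat)$. The functor $R$ preserves colimits, and vanishes on smooth projective varieties. It suffices to prove, by induction on $n\in\Nn$, that $R(Z)$ is $n$-connective for all projective varieties $Z$. For $n=0$ this follows from \rref{lemm:connective}, since $Z^\flat$ is a colimit of smooth projective varieties.

Assume the statement for $n$. Then $R(\check{C}(\pi))$ is $n$-connective for any morphism of projective varieties $\pi\colon X\to Z$. If $X$ is smooth, it is even $(n+1)$-connective, being the colimit of a simplicial object whose terms are $n$-connective and whose term of degree zero vanishes.

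Given $Z$, choose an odd cover $\pi\colon X\to Z$ with $X$ smooth. It remains to prove that $R(Z/\check{C}(\pi))$ is $(n+1)$-connective. For $g\colon Y\to Z$ with $Y$ smooth and projective, let $\pi_g$ be the base change of $\pi$. Consider the map
\[
\colim_g\big(Y/\check{C}(\pi_g)\big)\to Z/\check{C}(\pi).
\]
It becomes an isomorphism after restriction to smooth projective varieties. Indeed, as presheaves of spaces on these we have $Z=\colim_gY$ and $\check{C}(\pi_g)=\check{C}(\pi)\times_ZY$, and colimits are stable under base change. Moreover $M$ kills the source and the target of this map, by \rref{lemm:descent}. The map is therefore inverted by $R$. Each object $R(Y/\check{C}(\pi_g))\simeq R(\check{C}(\pi_g))[1]$ is $(n+1)$-connective, hence so is $R(Z/\check{C}(\pi))$.

The last statement follows, since $G^\flat$ is a filtered colimit of objects of $\Pc$.
\end{proof}

\subsection{Compact objects}
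\label{sect:consequences}

\begin{theorem}
\label{th:summand}
Let $k$ be a field of characteristic not two, and $E\in\Tc^c$. Then there are $n\in\Zz$ and an even blow-up $Y$ of a projective space such that $E[n]$ is a direct summand of $M(Y)$.
\end{theorem}
\begin{proof}
Assume first that $k$ is perfect. Let $W$ be given by \rref{prop:affine}, let $Z$ be a projective compactification of $W$, and set $Z_1=Z\smallsetminus W$. Then $E^\vee$ is a summand of a shift of $\Gamma_c(W)^\vee\simeq M(Z/Z_1)$. As $E^\vee$ is compact, it follows from \rref{prop:flat} that it is a summand of $M(P)$ for some $P\in\Pc$. So $E$ is a summand of $M(P)^\vee$, and we conclude by \rref{cor:summand_P}.

Now let $k$ be imperfect, with perfect closure $k'$. Let $Y'$ be an even blow-up of $\Pp^N_{k'}$ such that a shift of $E_{k'}$ is a summand of $M(Y')$. The sequence of blow-ups is defined over $k^{1/q}$, for some power $q$ of the characteristic. Transporting it along the isomorphism $k^{1/q}\to k$ given by $x\mapsto x^q$, we obtain an even blow-up $Y$ of $\Pp^N_k$, such that $Y_{k'}$ is the Frobenius twist $Y'^{(q)}$. The relative Frobenius $Y'\to Y_{k'}$ is a universal homeomorphism. By \rref{p:duality} it is inverted by $\Gamma$, hence by $M$. The statement follows, since $\Tc(k)\to\Tc(k')$ is an equivalence, again by \rref{p:duality}.
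\end{proof}

\begin{corollary}
The direct summands of the objects $M(Y)[n]$, for $Y$ smooth and projective and $n\in\Zz$, form a triangulated subcategory of $\SH(k)[\eta^{-1}]$. It coincides with the subcategory of compact objects.
\end{corollary}

\begin{para}
For $A\in\Tc$ and $X$ a smooth variety, write $A^i(X)=\Hom_\Tc(M(X),A[i])$. Examples include Balmer's Witt groups, and cohomology with coefficients in the Witt sheaf (see \cite{BH}).
\end{para}

\begin{corollary}
\label{cor:cohomology}
Let $X$ be a smooth variety. There are a smooth projective rational variety $Y$ and an integer $n$ such that $A^i(X)$ is a direct summand of $A^{i+n}(Y)$, for all $i\in\Zz$ and naturally in $A\in\Tc$.
\end{corollary}
\begin{proof}
Apply \rref{th:summand} to $E=M(X)$.
\end{proof}

The second part of the next statement is an analogue of Freyd's generating hypothesis, with smooth projective varieties in place of spheres.

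\begin{corollary}
Let $\varphi\colon A\to B$ be a morphism in $\SH(k)[\eta^{-1}]$, such that $A^*(Y)\to B^*(Y)$ vanishes for every smooth projective rational variety $Y$.
\begin{enumerate}[(i)]
\item The map $A^*(X)\to B^*(X)$ vanishes for every smooth variety $X$.
\item If $A$ is compact, then $\varphi=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (i) follows from \rref{cor:cohomology}. If $A$ is compact, then \rref{th:summand} provides a split epimorphism $M(Y)[-n]\to A$. Its composite with $\varphi$ vanishes by assumption, whence (ii).
\end{proof}

\end{document}
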